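\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{cor}[thr]{Corollary}
\theoremstyle{remark}
\newtheorem{remk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Chaos in the Kuramoto model begins at four oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Kuramoto model of four globally coupled phase oscillators has a horseshoe, at arbitrarily weak coupling and for an open set of natural frequencies. Three oscillators cannot be chaotic, so four is the exact threshold. The proof parametrises the dynamics of two pairs of oscillators by solving a conjugacy equation. A term of third order in the coupling creates a heteroclinic cycle in the reduced phase equations, and a continuation to complex phases shows that this cycle splits transversely in the full system. As an application, we show that the topological entropy can exceed a fixed multiple of the coupling strength in networks of every size $N\geq4$.
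\end{abstract}

\section{Introduction}

Coupled oscillators are best known for their tendency to synchronise. When the coupling is too weak to lock them, however, their motion can be very irregular. The standard setting for both phenomena is the Kuramoto model \cite{Kuramoto,Strogatz}
\begin{equation}\label{kuramoto}
\dot\theta_i=\omega_i+\frac KN\sum_{j=1}^N\sin(\theta_j-\theta_i)\quad\text{for }\theta_i\in\R/2\pi\Z\text{ and }i=1,\dots,N,
\end{equation}
with natural frequencies $\omega_i$ and coupling strength $K>0$. These equations are invariant under a common shift of the phases. We therefore regard them as a flow on the $(N-1)$-dimensional torus of phase differences, and write $h(\omega,K)$ for the topological entropy of this flow.

For $N\leq3$ the torus has dimension at most two, which rules out chaos. Maistrenko, Popovych, Tass and Burylko \cite{MPBT,MPT,PMT} discovered numerically that chaos occurs from $N=4$ onwards. This ``phase chaos'' has since been examined in large networks \cite{CGP} and for multimodal frequency distributions \cite{SG}. Simulations also show chaos in variants of the model with phase lags or higher harmonics \cite{BPM,BTPRA}. Analytical work on the unlocked regime includes the stability analysis of an invariant torus for symmetric frequencies \cite{CP}, while \cite{Burns} describes the global dynamics for identical and nearly identical frequencies. We know of no published proof that four Kuramoto oscillators can be chaotic.

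Two things make such a proof difficult. Chaos is expected near resonances in generic families of torus maps \cite{BGKM}, but for $N=4$ the model has only three essential parameters, so genericity arguments do not apply. Moreover, at weak coupling one of the three phase differences rotates rapidly. Averaging it out leaves at most a planar flow, at every order of approximation, and planar flows are never chaotic.

This paper proves that the threshold is exactly four. We take
\begin{equation}\label{frequencies}
\omega=(-1-\Delta,\ -1+\Delta,\ 1-\Delta,\ 1+\Delta).
\end{equation}
Theorem \ref{fourthm} states that for every sufficiently small $K>0$ there is a value
\[
\Delta=\frac K4-\frac{K^3}{256}+\cO(K^5)
\]
at which \eqref{kuramoto} has a transverse heteroclinic cycle, and hence a horseshoe. The horseshoe persists on an open set of frequency vectors, for which no phase-locked state exists. Theorem \ref{allthm} then shows that, for every $N\geq4$,
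\[
h(\omega,K)\geq cK\quad\text{on a nonempty open set of frequency vectors,}
\]
with a constant $c>0$ that does not depend on $N$ or $K$. The invariant sets we construct are of saddle type. We do not prove that they belong to an attractor, and we do not treat equally spaced frequencies.

Our starting point is the parametrisation method of von der Gracht, Nijholt and Rink \cite{GNR}. They solve a conjugacy equation order by order, for an embedding and a reduced vector field at once, and choose the embedding so that the reduced field is in normal form. In this way they detect an interaction between oscillators that is invisible at first order.

We use the same idea as follows. The frequencies \eqref{frequencies} describe two pairs of oscillators, each close to the threshold $\Delta=K/4$ at which it would unlock in isolation. The reduced equations for the two internal phase differences are uncoupled at first and second order in $K$. At third order, a phase slip of one pair pushes the other pair forward by $\frac\pi2(K/4)^2$. If this push equals the distance between the stable and the unstable locked position of a pair, then the reduced flow has a heteroclinic cycle. Baesens and MacKay \cite{BM} have studied the bifurcations of planar flows near such a double threshold, and slips of this kind are familiar from the theta neuron \cite{EK}.

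It remains to show that the invariant manifolds forming the cycle do not coincide in the full system. If they did, their continuations to complex phases would coincide as well. But a complex phase slip that passes close to its singularity produces a push of order $K^{1/2}$, which is far too large. Detecting a separatrix splitting near a complex singularity goes back to Lazutkin \cite{Lazutkin}; see \cite{DS,Gelfreich} for rapidly forced flows and \cite{BF} for parabolic points. We need much less than the asymptotic formulas of those works, and we prove what we need directly.

In section \ref{sec:scheme} we derive the conjugacy equation, and in section \ref{sec:solving} we compute the reduced vector field. Section \ref{sec:manifolds} constructs two periodic orbits and complex extensions of their invariant manifolds. Section \ref{sec:splitting} proves that these manifolds intersect transversely. We apply the result to networks of arbitrary size in section \ref{sec:application}.

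\section{A conjugacy equation for two pairs}\label{sec:scheme}

Until section \ref{sec:application} we take $N=4$ and the frequencies \eqref{frequencies}. We write $\eps=K/4$ and $\Delta=\eps a$, and introduce
\[
x=\theta_2-\theta_1,\qquad y=\theta_4-\theta_3,\qquad u=\tfrac12(\theta_3+\theta_4-\theta_1-\theta_2).
\]
With $w=(x,y)$, the addition formulas turn \eqref{kuramoto} into
\begin{equation}\label{pairs}
\dot w=2\eps\,\big(f(w)+G(w)\cos u\big),\qquad \dot u=2\big(1-\eps g(w)\sin u\big),
\end{equation}
where
\[
f=\begin{pmatrix}a-\sin x\\ a-\sin y\end{pmatrix},\qquad
G=-2\begin{pmatrix}\sin\frac x2\cos\frac y2\\ \cos\frac x2\sin\frac y2\end{pmatrix},\qquad
g=2\cos\tfrac x2\cos\tfrac y2 .
\]
The torus of phase differences is the quotient of $\R^3$ by the translations of $(x,y,u)$ over
\begin{equation}\label{deck}
(2\pi,0,\pi),\qquad(0,2\pi,\pi)\qquad\text{and}\qquad(0,0,2\pi).
\end{equation}
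Equations \eqref{pairs} are also symmetric under the \emph{swap} $(x,y,u)\mapsto(y,x,u)$.

For $\eps<\frac12$ the angle $u$ is strictly increasing, so there are no phase-locked states. We may then use $t=\eps u+\text{const}$ as time. Denoting $d/dt$ by a prime, we obtain
\begin{equation}\label{slow}
w'=\bfF(w,u):=\frac{f(w)+G(w)\cos u}{1-\eps g(w)\sin u},\qquad u'=\frac1\eps .
\end{equation}
From now on we set
\begin{equation}\label{adef}
a=1-\tfrac14\eps^2+\mu\eps^4
\end{equation}
with a bounded, possibly complex, parameter $\mu$. We shall allow $w$ to be complex, but $t$ and $u$ are always real.

A map $e(w,u)$ sends solutions of an autonomous equation $w'=\bff(w)$ to solutions of \eqref{slow} if it satisfies the \emph{conjugacy equation}
\begin{equation}\label{conj}
\eps^{-1}\partial_ue+De\cdot\bff=\bfF(e,u).
\end{equation}
Here $D$ is the derivative with respect to $w$. Substituting $e=w+\eps e_1+\eps^2e_2+\dots$ and $\bff=\bff_0+\eps\bff_1+\dots$ gives the \emph{homological equations}
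\begin{equation}\label{homological}
\partial_ue_{j+1}+\bff_j=U_j\qquad\text{for }j=0,1,2,\dots,
\end{equation}
in which $U_j$ depends only on $e_1,\dots,e_j$ and $\bff_0,\dots,\bff_{j-1}$. We write $\langle\cdot\rangle$ for the average over $u\in[0,2\pi]$.

\begin{lem}\label{schemelem}
Equations \eqref{homological} have a unique solution with $\langle e_j\rangle=0$ for all $j\geq1$, and $\bff_j=0$ for odd $j$. Let $e=w+\eps e_1+\dots+\eps^6e_6$. For small $\eps$, the substitution $w=e(W,u)$ turns \eqref{slow} into
\begin{equation}\label{reduced}
W'=\bff_0(W)+\eps^2\bff_2(W)+\eps^4\bff_4(W)+\cO(\eps^6),
\end{equation}
uniformly for $|\im W|\leq2$ and $u\in\R$. The right-hand side is holomorphic in $(W,\mu)$ and real for real arguments. The substitution commutes with the translations \eqref{deck} and with the swap.
\end{lem}

\begin{proof}
Equation \eqref{homological} forces $\bff_j=\langle U_j\rangle$, and $e_{j+1}$ must be the primitive of $U_j-\langle U_j\rangle$ with zero average. By induction, all these functions are real trigonometric polynomials in $x/2$, $y/2$ and $u$, with polynomial dependence on $\mu$. By uniqueness they inherit the symmetries of $\bfF$. Since $\bfF$ is unchanged under $(\eps,u)\mapsto(-\eps,-u)$, uniqueness also shows that $\bff$ is even in $\eps$.

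The truncated series solve \eqref{conj} up to $\cO(\eps^6)$ on any fixed complex strip. On such a strip $e=w+\cO(\eps)$ and $De=\mathrm{Id}+\cO(\eps)$. Thus $e(\cdot,u)$ is invertible for small $\eps$, and \eqref{reduced} follows.
\end{proof}

\begin{remk}
Equations \eqref{homological} are the tangential homological equations of \cite{GNR}. There are no normal ones, because we parametrise the whole phase space. As is explained in \cite{GNR}, solving them in normal form amounts to high-order averaging \cite{SVM}.
\end{remk}

\section{Computing the reduced vector field}\label{sec:solving}

We need only one piece of explicit information beyond leading order, namely the force that one pair exerts on the other when the latter rests at its threshold.

\begin{lem}\label{kicklem}
We have $\bff_0=(1-\sin x,\,1-\sin y)$. On the line $y=\frac\pi2$, the second component of $\bff_2$ equals $\frac14(1-\sin x)^2$.
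\end{lem}

\begin{proof}
The equation for $j=0$ gives the stated $\bff_0$, together with $e_1=G\sin u$. Write $\bfF_0=\bff_0+G\cos u$. Then
\[
U_1=D\bfF_0\,e_1+g\sin u\,\bfF_0-De_1\,\bff_0=E_1\sin u+E_2\sin u\cos u,
\]
where
\[
E_1=D\bff_0\,G-DG\,\bff_0+g\,\bff_0\qquad\text{and}\qquad E_2=DG\,G+g\,G .
\]
Hence $\bff_1=0$ and $e_2=-E_1\cos u-\frac14E_2\cos2u$. At the next order,
\begin{align*}
U_2={}&D\bfF_0\,e_2+\tfrac12D^2\bfF_0(e_1,e_1)+\sin u\,\big((Dg\,e_1)\bfF_0+g\,D\bfF_0\,e_1\big)\\
&+g^2\sin^2u\,\bfF_0-De_2\,\bff_0-\tfrac14(1,1).
\end{align*}
Taking the average yields
\begin{equation}\label{f2}
\bff_2=-\tfrac12DG\,E_1+\tfrac14D^2\bff_0(G,G)+\tfrac12g\,D\bff_0\,G+\tfrac12(Dg\,G+g^2)\bff_0-\tfrac14(1,1).
\end{equation}

Now put $y=\frac\pi2$, and abbreviate $S=\sin\frac x2$, $C=\cos\frac x2$ and $V=1-\sin x$. Then $\bff_0=(V,0)$, $D\bff_0=\mathrm{diag}(-\cos x,0)$, $g=\sqrt2\,C$, and
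\[
G=-\sqrt2\begin{pmatrix}S\\C\end{pmatrix},\quad
DG=\frac1{\sqrt2}\begin{pmatrix}-C&S\\S&-C\end{pmatrix},\quad
E_1=\frac1{\sqrt2}\begin{pmatrix}2S\cos x+3CV\\-SV\end{pmatrix}.
\]
The second component of $DG\,E_1$ is therefore $S^2\cos x+V\sin x$, and that of $D^2\bff_0(G,G)$ is $2C^2$. The third and fourth terms of \eqref{f2} have zero second component. What remains is
\[
-\tfrac12S^2\cos x-\tfrac12V\sin x+\tfrac12C^2-\tfrac14=\tfrac14\cos^2x-\tfrac12V\sin x=\tfrac14V^2,
\]
where we used $\cos^2x=V(1+\sin x)$.
\end{proof}

Next we choose coordinates centred at the double threshold. Define
\[
v(\xi)=1-\cos\xi,\qquad \cL=\{\Lambda\in\C:|\Lambda-\tfrac\pi4|<\tfrac14\},\qquad\lambda=\eps^2\Lambda .
\]
Note that $\re\Lambda>\frac12$ and $\re\Lambda^2>\frac15$ for $\Lambda\in\cL$.

\begin{prop}\label{normalprop}
There are real constants $c_0$ and $\mu_0$ with the following property. Let $\mu=\mu_0-\frac12\Lambda^2$ with $\Lambda\in\cL$, and write $W=(\frac\pi2-c_0\eps^2)(1,1)+(\xi,\eta)$. Then \eqref{reduced} takes the form
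\begin{equation}\label{xieta}
\xi'=\Phi(\xi,\eta,u),\qquad\eta'=\Phi(\eta,\xi,u),
\end{equation}
where, uniformly for $|\im\xi|,|\im\eta|\leq1$,
\begin{equation}\label{Phi}
\Phi(\eta,\xi,u)=v(\eta)-\tfrac12\lambda^2+\tfrac14\eps^2v(\xi)^2+\cO\big((\eps^2|\eta|+\eps^4)(|\xi|+|\eta|)+\eps^6\big).
\end{equation}
\end{prop}

\begin{proof}
The form \eqref{xieta} expresses the swap symmetry. Let $b(\xi,\eta)$ be the second component of $\bff_2(\frac\pi2+\xi,\frac\pi2+\eta)$, and put $c_0=\partial_\eta b(0,0)$. The parameter $\mu$ first appears in $\bff_4$, as the term $\mu(1,1)$. Expanding in $\eps$ therefore gives
\[
\eta'=v(\eta)+\eps^2\big(b(\xi,\eta)-c_0\sin\eta\big)+\eps^4\big(\mu+b_4(\xi,\eta)\big)+\cO(\eps^6),
\]
for a real trigonometric polynomial $b_4$ that is independent of $\eps$ and $\mu$. By Lemma \ref{kicklem} we have $b(\xi,0)=\frac14v(\xi)^2$. The $\eta$-derivative of $b-c_0\sin\eta$ vanishes at the origin, so
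\[
b(\xi,\eta)-c_0\sin\eta=\tfrac14v(\xi)^2+\cO\big(|\eta|(|\xi|+|\eta|)\big).
\]
The choice $\mu_0=-b_4(0,0)$ now gives \eqref{Phi}.
\end{proof}

\begin{remk}
According to \eqref{Phi}, each pair has a stable locked position near $-\lambda$ and an unstable one near $\lambda$. While the first pair slips from $\xi=0$ to $\xi=2\pi$ with speed $v(\xi)$, the second is displaced by about
\[
\frac{\eps^2}4\int_0^{2\pi}v(\xi)\,d\xi=\frac\pi2\eps^2 .
\]
This equals $2\lambda$ when $\Lambda=\frac\pi4$, which explains our choice of $\cL$.
\end{remk}

\section{Saddle orbits and their invariant manifolds}\label{sec:manifolds}

We first locate the two periodic orbits of the cycle.

\begin{lem}\label{orbitlem}
There is a $\delta_0>0$ such that, for small $\eps$ and real $\Lambda\in\cL$, system \eqref{xieta} has two hyperbolic periodic orbits $S_\pm$ of saddle type with $(\xi,\eta)=\pm(\lambda,-\lambda)+o(\eps^2)$. They are exchanged by the swap. A real solution that stays within $\delta_0\eps^2$ of $\pm(\lambda,-\lambda)$ for all sufficiently negative (positive) times lies in the unstable (stable) manifold of $S_\pm$.
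\end{lem}

\begin{proof}
Put $(\xi,\eta)=\eps^2(\hat\xi,\hat\eta)$ and use the time $\eps^2t$. On bounded sets, \eqref{xieta} becomes a perturbation of size $\cO(\eps^2)$ of the autonomous vector field
\[
\tfrac12(\hat\xi^2-\Lambda^2,\ \hat\eta^2-\Lambda^2).
\]
By Cauchy's estimates the perturbation is $C^1$-small in $(\hat\xi,\hat\eta)$, uniformly in time. The autonomous field has saddles at $\pm(\Lambda,-\Lambda)$, with eigenvalues $\Lambda$ and $-\Lambda$.

Under such a perturbation, a fixed neighbourhood of a hyperbolic equilibrium contains exactly one complete solution. This solution is hyperbolic, and every solution that stays in the neighbourhood on a half-line is asymptotic to it \cite[Chapter IV]{Hale}. Uniqueness implies that the two solutions obtained in this way are periodic and are exchanged by the swap.
\end{proof}

The Floquet exponents of $S_\pm$ are only of order $\eps^2$. We nevertheless need their invariant manifolds on complex domains that do not shrink with $\eps$. For $\rho>0$ define
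\[
\D=\{\xi\in\C:|\xi-\rho|<\rho\}=\{\xi\in\C:\re\xi^{-1}>(2\rho)^{-1}\},\qquad k(\xi)=\tfrac14(\xi-\sin\xi).
\]
The function $k$ is the primitive of $v/4$ that vanishes at $0$. It is odd and satisfies $k(\xi+2\pi)=k(\xi)+\frac\pi2$.

\begin{prop}\label{whiskerprop}
Let $0<\delta\leq\min(\frac18,\frac14\delta_0)$. For every sufficiently small $\rho$, and then every sufficiently small $\eps$, there are functions $Z^\pm(\xi,u,\Lambda)$ on $(\pm\D)\times\R\times\cL$ with the following properties.
\begin{itemize}
\item[i)] They are holomorphic in $(\xi,\Lambda)$, $2\pi$-periodic in $u$, real for real arguments, and bounded by $\frac12\delta\eps^2$.
\item[ii)] For real $\Lambda$ and fixed $u$, the real curves
\begin{equation}\label{graphs}
\eta=\mp\lambda+\eps^2k(\xi)+Z^\pm(\xi,u,\Lambda),\qquad 0<\pm\xi<2\rho,
\end{equation}
are arcs of the unstable manifold of $S_+$ (upper signs) and of the stable manifold of $S_-$ (lower signs).
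\end{itemize}
\end{prop}

\begin{proof}
The substitution $(\xi,\eta,t)\mapsto(-\xi,-\eta,-t)$ preserves the estimate \eqref{Phi} and reverses the rotation of $u$, whose direction plays no role below. It is therefore enough to construct $Z^+$. The constants implied by $\cO$ in this proof do not depend on $\delta$ or $\rho$.

We replace $\eta$ by
\begin{equation}\label{zetadef}
\zeta=\eta+\lambda-\eps^2k(\xi).
\end{equation}
Suppose that $|\zeta|\leq\eps^2$, $|\xi|\leq7$ and $|\im\xi|\leq1$. Then $\eta=\cO(\eps^2)$, and \eqref{Phi} gives
\begin{align}
\xi'&=v(\xi)-\tfrac12\lambda^2+\cO(\eps^2|\xi|^2+\eps^4|\xi|+\eps^6),\label{xieq}\\
\eta'&=\tfrac12(\eta^2-\lambda^2)+\tfrac14\eps^2v(\xi)^2+\cO(\eps^4|\xi|+\eps^6).\nonumber
\end{align}
The term $\frac14\eps^2v(\xi)^2$ cancels when we differentiate \eqref{zetadef}. Since $\eta=\zeta-\lambda+\cO(\eps^2|\xi|)$, we find
\begin{equation}\label{zetaeq}
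\zeta'=-\lambda\zeta+R(\xi,\zeta,u)\qquad\text{with}\qquad R=\tfrac12\zeta^2+\cO(\eps^4|\xi|+\eps^6).
\end{equation}
On the closure of $\D$, equation \eqref{xieq} implies that
\begin{equation}\label{xilocal}
\xi'=\tfrac12(\xi^2-\lambda^2)+\cO\big((\rho+\eps^2)(|\xi|^2+\eps^4)\big).
\end{equation}

We claim that $\D$ is invariant in backward time. Write a boundary point as $\xi=\rho(1+\nu)$, where $\nu$ is the outward unit normal. Then $\xi^2\bar\nu=|\xi|^2$ and $-\lambda^2\bar\nu=\lambda^2-\lambda^2\bar\xi/\rho$. Hence
\[
\re(\xi'\bar\nu)=\tfrac12\big(|\xi|^2+\re\lambda^2\big)+\cO\big((\rho+\eps^2/\rho)(|\xi|^2+\eps^4)\big).
\]
This is positive for small $\rho$ and $\eps$, which proves the claim.

Fix $\xi_0\in\D$ and $u(t)=u_0+t/\eps$. Let $\mathcal B$ be the open ball of radius $\delta\eps^2$ in the space of bounded continuous functions $(-\infty,0]\to\C$. Given $\zeta\in\mathcal B$, insert it in the equation for $\xi$ and solve backwards from $\xi(0)=\xi_0$. The solution stays in $\D$. We can thus define
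\[
(\mathcal T\zeta)(t)=\int_{-\infty}^te^{-\lambda(t-\sigma)}R\big(\xi(\sigma),\zeta(\sigma),u(\sigma)\big)\,d\sigma .
\]
Because $\re\lambda>\frac12\eps^2$, we have
\[
\|\mathcal T\zeta\|\leq\big(\delta^2+\cO(\rho+\eps^2)\big)\eps^2\leq\tfrac14\delta\eps^2 .
\]
For each $t$, the value $(\mathcal T\zeta)(t)$ is holomorphic along every complex line in $\mathcal B$. Cauchy's estimate then shows that $\mathcal T$ is a contraction, with constant $\frac12$, of the closed ball of radius $\frac12\delta\eps^2$.

Let $Z^+(\xi_0,u_0,\Lambda)$ be the value of its fixed point at $t=0$. The iterates $\mathcal T^n0$ converge uniformly, are holomorphic in $(\xi_0,\Lambda)$ and periodic in $u_0$, and are real for real data. This proves \emph{i)}.

The fixed point solves \eqref{zetaeq}, so it defines a backward orbit of \eqref{xieta}. Take real data, and let $\rho$ be small compared with $\delta$. By \eqref{xilocal}, on the set where $\xi>0$ and $|\xi-\lambda|\geq\delta\eps^2$, the velocity $\xi'$ has the sign of $\xi-\lambda$ and is bounded away from zero. After a backward time that is uniform in $\xi_0$, we therefore have $|\xi-\lambda|\leq\delta\eps^2$ and $|\eta+\lambda|\leq\delta\eps^2$ for good. Lemma \ref{orbitlem} now gives \emph{ii)}.
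\end{proof}

\section{Splitting of the invariant manifolds}\label{sec:splitting}

We can now formulate the result for four oscillators.

\begin{thr}\label{fourthm}
There is a $K_0>0$ with the following property. For every $0<K<K_0$ there is a $\Delta=K/4-K^3/256+\cO(K^5)$ such that the Kuramoto model with $N=4$ and frequencies \eqref{frequencies} has two hyperbolic periodic orbits, joined in both directions by transverse heteroclinic orbits.

In particular, the flow contains a suspended horseshoe and $h(\omega,K)>0$. The same holds for all frequency vectors in a neighbourhood of \eqref{frequencies}.
\end{thr}

The proof rests on two lemmas about the distance between the manifolds \eqref{graphs} after one phase slip. We fix $\delta$ and a small $\rho$ as in Proposition \ref{whiskerprop}, and allow constants to depend on them.

The unperturbed slip is the solution
\[
\xi_*(z)=\pi+2\arctan z
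\]
of $d\xi/dz=v(\xi)$. It is holomorphic for $|\im z|<1$ and singular at $z=\pm i$. Choose $T\in\pi\eps\Z$ with $2/\rho\leq T\leq2/\rho+1$. For large negative $\re z$ we have $1/\xi_*(z)=-z/2+\cO(1/|z|)$, and $\xi_*(z)-2\pi=-\xi_*(-z)$ throughout the strip. For $|\re s|<1$ and $|\im s|<1$, the points $\xi_*(s-T)$ and $\xi_*(s+T)-2\pi$ therefore lie in fixed compact subsets of $\D$ and $-\D$ respectively.

Consider the solution of \eqref{slow}, with $u=t/\eps$, that starts on the unstable graph at
\begin{equation}\label{initial}
\xi(0)=\xi_*(s-T),\qquad\eta(0)=-\lambda+\eps^2k(\xi(0))+Z^+(\xi(0),0,\Lambda).
\end{equation}
At time $2T$ we have $u\in2\pi\Z$, and by \eqref{deck} we may replace $(\xi,u)$ by $(\xi-2\pi,\pi)$. We define the \emph{splitting function}
\begin{equation}\label{ddef}
d(s,\Lambda)=\Big[\eta-\lambda-\eps^2k(\xi-2\pi)-Z^-(\xi-2\pi,\pi,\Lambda)\Big]_{t=2T}.
\end{equation}
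Its real zeros give heteroclinic orbits from $S_+$ to $S_-$. Such an orbit is transverse if $\partial_sd\neq0$.

\begin{lem}\label{reallem}
For small $\eps$ and each $s\in(-1,1)$, the function $d(s,\cdot)$ has exactly one zero $\Lambda(s)$ with $|\Lambda(s)-\frac\pi4|<\frac15$. This zero is real and simple, and depends analytically on $s$.
\end{lem}

\begin{proof}
Let $\Lambda\in\cL$. By \eqref{xieq} and \eqref{zetaeq}, we have $\xi'=v(\xi)+\cO(\eps^2)$ and $\zeta'=\cO(\eps^4)$ as long as $|\zeta|\leq\eps^2$ and $\xi$ stays near $[0,2\pi]$. Gronwall's inequality shows that these conditions hold on $[0,2T]$, that $\xi(2T)=\xi_*(s+T)+\cO(\eps^2)$, and that $\zeta(2T)=\zeta(0)+\cO(\eps^4)$. Hence $d$ is defined and holomorphic near $(s,\Lambda)$.

Since $k(\xi)-k(\xi-2\pi)=\frac\pi2$ and $|Z^\pm|\leq\frac12\delta\eps^2$, it follows that
\[
\big|\eps^{-2}d(s,\Lambda)-(\tfrac\pi2-2\Lambda)\big|\leq\delta+\cO(\eps^2)<\tfrac25 .
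\]
Rouch\'e's theorem gives a unique and simple zero in the stated disc. It is real because $d(s,\bar\Lambda)=\overline{d(s,\Lambda)}$, and it is analytic in $s$ by the implicit function theorem.
\end{proof}

Lemma \ref{reallem} would also hold if the two manifolds coincided, as they do in a planar flow. The next lemma excludes this.

\begin{lem}\label{complexlem}
For small $\eps$ and every real $\Lambda\in\cL$, the function $d(\cdot,\Lambda)$ does not vanish identically on $(-1,1)$.
\end{lem}

\begin{proof}
We show that $d(\cdot,\Lambda)$ extends holomorphically to the rectangle
\[
Q=\{s\in\C:|\re s|<1,\ -\tfrac12<\im s<1-M\eps\},
\]
for a suitable constant $M\geq1$, and that it is nonzero at a point of $Q$. Near the singularity the reduced equations are no longer valid, so we work with \eqref{slow} itself.

\emph{Step 1: new variables.} Write $x=\frac\pi2+\xi_*(z)$ and put
\[
m(z)=\frac{1+z}{\sqrt{1+z^2}},\qquad A(z,y)=-\frac{1-z}{\sqrt2}\,\sqrt{1+z^2}\,\cos\frac y2 .
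\]
Then
\[
1-\sin x=\frac{d\xi_*}{dz}=\frac2{1+z^2},\qquad\cos\frac x2=-\frac{m(z)}{\sqrt2},\qquad\sin\frac x2=\frac{1-z}{\sqrt2\sqrt{1+z^2}} .
\]
With $\Upsilon=2\log\tan\frac y4$, for which $d\Upsilon/dy=1/\sin\frac y2$, equations \eqref{slow} become
\begin{equation}\label{zy}
z'=\frac{1+\frac12(a-1)(1+z^2)+A\cos u}{1-\eps g\sin u},\qquad
\Upsilon'=\frac{(a-\sin y)/\sin\frac y2+\sqrt2\,m\cos u}{1-\eps g\sin u},
\end{equation}
where $g=-\sqrt2\,m\cos\frac y2$. Because $e$ is $\cO(\eps)$-close to the identity, the initial condition \eqref{initial} satisfies $z(0)=s-T+\cO(\eps)$ and $y(0)=\frac\pi2+\cO(\eps)$.

\emph{Step 2: the solution exists on $[0,2T]$.} For $s\in Q$ set $r(t)=|s-T+t-i|$. Then $r\geq M\eps\geq\eps$, and
\begin{equation}\label{rints}
\int_0^{2T}\!r^{-1/2}dt=\cO(1),\quad\int_0^{2T}\!r^{-1}dt=\cO(|\log\eps|),\quad\int_0^{2T}\!r^{-3/2}dt=\cO(\eps^{-1/2}).
\end{equation}
Consider a time interval, starting at $0$, on which
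\begin{equation}\label{bootstrap}
|z-(s-T+t)|\leq\tfrac12M\eps\qquad\text{and}\qquad|y-\tfrac\pi2|\leq\eps^{1/4}.
\end{equation}
There $z$ lies in the strip $|\im z|<1$, is bounded away from $-i$, and satisfies $\frac12r\leq|z-i|\leq\frac32r$. With constants independent of $M$, we thus have
\[
A,\ \partial_yA=\cO(r^{1/2}),\qquad m,\ g,\ \partial_zA=\cO(r^{-1/2}),\qquad\partial_zm=\cO(r^{-3/2}).
\]
In particular $\eps g=\cO(\eps^{1/2})$. Equations \eqref{zy} now give $y'=\cO(r^{-1/2})$ and
\begin{align}
z'&=1+A\cos u+\cO(\eps r^{-1/2}),\nonumber\\
\Upsilon'&=\sqrt2\,m(z)\cos u+\cO\big(|y-\tfrac\pi2|^2+\eps r^{-1}\big).\label{Upsilon}
\end{align}
We remove the leading oscillations by passing to $\tilde z=z-\eps A\sin u$ and $\tilde\Upsilon=\Upsilon-\sqrt2\,\eps\,m\sin u$. These satisfy
\begin{equation}\label{tilde}
\tilde z'=1+\cO(\eps r^{-1/2}),\qquad\tilde\Upsilon'=\cO\big(|y-\tfrac\pi2|^2+\eps r^{-3/2}\big).
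\end{equation}
By \eqref{rints}, both $z$ and $\tilde z$ stay within $C_1\eps$ of $s-T+t$, where $C_1$ is independent of $M$. For the same reason $y-\frac\pi2=\cO(\eps^{1/2})$. We fix $M=\max(1,4C_1)$. For small $\eps$ both inequalities in \eqref{bootstrap} are then strictly improved, so they hold on all of $[0,2T]$.

At time $2T$ the solution is back in the domain of the coordinates $(\xi,\eta)$, with $\xi(2T)=\xi_*(s+T)+\cO(\eps)$. Thus \eqref{ddef} defines a holomorphic function on $Q$, and
\begin{equation}\label{dy}
d(s,\Lambda)=y(2T)-\tfrac\pi2+\cO(\eps).
\end{equation}

\emph{Step 3: the push near the singularity.} Take $s=i(1-2M\eps)$, so that $r(t)\geq|t-T|$. Let $z_0=\tilde z(T)$. Then $1+iz_0=\eps\kappa$ with $|\kappa-2M|\leq\frac14M$. Integrating \eqref{tilde} from $T$ to $t$ gives
\[
z(t)=z_0+t-T+\cO(\eps r^{1/2}),\qquad\text{hence}\qquad m(z(t))=m(z_0+t-T)+\cO(\eps r^{-1}).
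\]
We insert this and the bound $|y-\frac\pi2|^2=\cO(\eps)$ in \eqref{Upsilon}. As $T/\eps\in\pi\Z$, the result is
\begin{equation}\label{melnikov}
\Upsilon(2T)-\Upsilon(0)=\pm\sqrt2\int_{-T}^Tm(z_0+\sigma)\cos\frac\sigma\eps\,d\sigma+\cO(\eps|\log\eps|).
\end{equation}
To evaluate the integral, write
\[
m(z)=\frac{1+i}{\sqrt2}\,(1+iz)^{-1/2}+m_1(z).
\]
Along the path of integration $m_1$ is bounded and $\partial_zm_1=\cO(r^{-1/2})$. After an integration by parts, $m_1$ therefore contributes $\cO(\eps)$. Another integration by parts shows that extending the remaining integral to $\R$ costs $\cO(\eps)$. Finally,
\[
\int_{-\infty}^\infty(\eps\kappa+i\sigma)^{-1/2}\cos\frac\sigma\eps\,d\sigma=\sqrt{\pi\eps}\,e^{-\kappa},
\]
because the inverse Laplace transform of $p^{-1/2}$ is $(\pi\tau)^{-1/2}$ for $\tau>0$ and zero for $\tau<0$. We conclude from \eqref{melnikov} that
\[
|\Upsilon(2T)-\Upsilon(0)|=\sqrt{2\pi\eps}\,e^{-\re\kappa}+\cO(\eps|\log\eps|).
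\]
Here $\kappa$ is bounded independently of $\eps$, and $y(0)=\frac\pi2+\cO(\eps)$. By \eqref{dy}, $|d(s,\Lambda)|$ is thus bounded below by a positive multiple of $\eps^{1/2}$. The lemma follows from the identity theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourthm}]
By Lemma \ref{complexlem}, the analytic function $\Lambda(s)$ of Lemma \ref{reallem} is not constant. Choose $s_0\in(-1,1)$ where its derivative is nonzero, and take $\Lambda=\Lambda(s_0)$. Differentiating $d(s,\Lambda(s))=0$ gives
\[
\partial_sd=-\partial_\Lambda d\cdot\frac{d\Lambda}{ds}\neq0\qquad\text{at }s_0 .
\]
So the unstable manifold of $S_+$ meets the stable manifold of $S_-$ transversely. The swap maps this connection to a transverse connection from $S_-$ to $S_+$. The value of $\Delta=\eps a$ follows from \eqref{adef}, with $\mu=\mu_0-\frac12\Lambda^2$ bounded.

By the inclination lemma, $S_+$ has a transverse homoclinic orbit. The Smale--Birkhoff theorem states that, in this situation, an iterate of the return map has a hyperbolic invariant set on which it is conjugate to the full shift on two symbols \cite[Chapter 6]{KH}. This gives the horseshoe and the positive entropy. Hyperbolic periodic orbits and transverse intersections persist under small changes of all four frequencies.
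\end{proof}

\begin{cor}
For the parameters of Theorem \ref{fourthm}, some solutions of \eqref{kuramoto} do not have asymptotic mean frequencies.
\end{cor}

\begin{proof}
The symbolic dynamics near the transverse cycle provides an $n_0$ with the following property. For any integers $n_j\geq n_0$ there is a solution that follows the cycle forever, making $n_j$ revolutions near $S_+$ on its $j$-th visit and $n_0$ near $S_-$ on every visit. Each circuit increases $x=\theta_2-\theta_1$ by $2\pi$. Alternate ever longer runs of $n_j=n_0$ with isolated, much larger values of $n_j$. The mean velocity of $x$ then has lower limit zero and a positive upper limit.
\end{proof}

\section{Application to networks of arbitrary size}\label{sec:application}

In this last section we place many copies of the four-oscillator system in one network. A second conjugacy equation shows that they hardly disturb each other, so that their entropies add up.

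\begin{thr}\label{allthm}
If $N\leq3$, then $h(\omega,K)=0$ for all $\omega$ and $K$. On the other hand, there is a constant $c>0$ such that, for every $N\geq4$ and $K>0$, we have $h(\omega,K)\geq cK$ on a nonempty open set of frequency vectors $\omega\in\R^N$.
\end{thr}

\begin{proof}
Continuous flows on circles and on compact surfaces have zero entropy \cite{Young}. This proves the first statement. For the second, fix one value of $\eps$ and a frequency vector $\omega^0\in\R^4$ as in Theorem \ref{fourthm}. We first treat the coupling strength $K=N\eps$.

\emph{Step 1: separating the groups.} Divide the oscillators into $\ell=\lfloor N/4\rfloor$ groups of four and at most three single oscillators. Number these groups and singles by distinct integers, and let $n_i$ be the number assigned to oscillator $i$. For large $\Omega$, give each group of four the frequencies $\omega^0+\Omega n_i$, and each single oscillator the frequency $\Omega n_i$. We allow an arbitrary change of size at most $\Omega^{-1}$ in each frequency.

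Equations \eqref{kuramoto} then read
\[
\dot\theta=\Omega n+H^{\rm in}(\theta)+H^{\rm out}(\theta)+\cO(\Omega^{-1}).
\]
Here $H^{\rm in}$ contains the frequencies $\omega^0$ and the coupling within groups, and $H^{\rm out}$ contains the remaining coupling. The homological equation $De_1\cdot n=H^{\rm out}$ has the solution
\[
(e_1)_i(\phi)=-\eps\sum_{j:\,n_j\neq n_i}\frac{\cos(\phi_j-\phi_i)}{n_j-n_i}.
\]
For large $\Omega$, the map $\theta=\phi+\Omega^{-1}e_1(\phi)$ is a diffeomorphism that commutes with common phase shifts. It transforms the equations into
\[
\dot\phi=\Omega n+H^{\rm in}(\phi)+\cO(\Omega^{-1}).
\]
The phase differences within each group of four therefore satisfy \eqref{pairs} up to an error $\cO(\Omega^{-1})$, whatever the other oscillators do.

\emph{Step 2: a horseshoe for each group.} The torus $\Sigma=\{u\in\pi\Z\}$ is a global section for \eqref{pairs}. The construction of the horseshoe \cite{KH,Moser} provides an iterate $P$ of the return map, a chart $(\alpha,\beta)\in(-2,2)^2$ on $\Sigma$, and two disjoint closed strips $R_0,R_1\subset(-1,1)\times[-1,1]$, with the following properties.
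\begin{itemize}
\item[i)] Each strip is bounded on the left and right by graphs over $\beta\in[-1,1]$.
\item[ii)] $P$ maps both strips into $(-2,2)\times(-1,1)$.
\item[iii)] $P$ maps their left edges into $\{\alpha<-1\}$ and their right edges into $\{\alpha>1\}$.
\end{itemize}
The common orientation in iii) is arranged by passing to the second iterate if necessary. Let $T_0$ exceed the flight time of $P$. None of these data depends on $N$.

For large $\Omega$, the angle $u$ of each group is still strictly increasing. The successive returns of a group to $\Sigma$ thus depend continuously on the initial state of the whole network. By Gronwall's inequality, ii), iii) and the bound $T_0$ remain valid for these returns.

\emph{Step 3: realising all itineraries at once.} Prescribe a binary word of length $L$ for each group of four. Start the $j$-th group on $\Sigma$ at $(\alpha_j,0)$, where $(\alpha_1,\dots,\alpha_\ell)\in[-1,1]^\ell$, and fix the other initial phases. Follow its successive $P$-returns, counting the initial point as return $0$.

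Suppose that one of the returns $0,\dots,L-1$ is not strictly between the edges of the prescribed strip. At the first such return, set $\chi_j=-1$ if the point is on or to the left of the left edge, and $\chi_j=1$ if it is on or to the right of the right edge. If there is no such return, let $\chi_j$ be the $\alpha$-coordinate of return $L$, truncated to $[-1,1]$.

By ii) and iii), each $\chi_j$ is a continuous function on $[-1,1]^\ell$. It equals $\pm1$ on the faces $\alpha_j=\pm1$. The Poincar\'e--Miranda theorem gives a common zero of $\chi_1,\dots,\chi_\ell$, and at this zero every group follows its prescribed word.

Two solutions that stay sufficiently close until time $LT_0+1$ have nearby returns, and hence the same words. The required distance does not depend on $L$. We have thus found $2^{\ell L}$ uniformly separated orbit segments, so that
\[
h(\omega,N\eps)\geq\frac{\ell\log2}{T_0}.
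\]
Multiplying all frequencies and the coupling strength by $K/(N\eps)$ multiplies the entropy by the same factor. As $\ell/N\geq\frac17$, the theorem holds with $c=\log2/(7\eps T_0)$.
\end{proof}

\begin{remk}
Reversing time changes $(\omega,K)$ into $(-\omega,-K)$. Theorems \ref{fourthm} and \ref{allthm} therefore also hold for repulsive coupling, with $K$ replaced by $|K|$.
\end{remk}

\end{document}
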